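\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\ii}{\mathrm i}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dd}{\mathrm d}
\newcommand{\dl}{\frac{\dd\lambda}{\lambda}}

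\begin{document}

\title[The crossed product theorem for the filtered calculus]{A short proof of the crossed product theorem for the filtered calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact filtered manifold, the imaginary powers of a positive Rockland operator act on the $C^*$-algebra of order $0$ pseudodifferential operators. Cren proved that the crossed product is the kernel of the trivial representation in the $C^*$-algebra of the tangent groupoid. We deduce this theorem, and its analogue for families of graded groups, from the existence of a parametrix and an averaging argument of Landstad. The proof needs no orbit method, no Schwartz algebra and no theorem on complex powers.
\end{abstract}
\maketitle

\section*{Introduction}

A compact filtered manifold $(M,H)$ gives rise to two extensions of $C^*$-algebras. The first comes from the pseudodifferential calculus of van Erp and Yuncken \cite{vEY}:
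\[0\longrightarrow \K\longrightarrow \Psi^*_H(M)\longrightarrow \Sigma(T_HM)\longrightarrow 0.\]
Here $\K$ is the algebra of compact operators on $L^2(M)$, $\Psi^*_H(M)$ is the norm closure of the operators of order $0$, and $\Sigma(T_HM)$ is the algebra of principal symbols. The second comes from the tangent groupoid:
\[0\longrightarrow C_0(\R^*_+,\K)\longrightarrow C^*_0(\T^+_HM)\longrightarrow C^*_0(T_HM)\longrightarrow 0,\]
where $C^*_0$ denotes the common kernel of the trivial representations of the osculating groups. Let $\Delta$ be a positive Rockland differential operator of order $q$. Cren \cite{Cren} proved that the second extension is the crossed product of the first by the action $s\mapsto\Ad(\Delta^{\ii s/q})$. In particular
\[\Psi^*_H(M)\rtimes\R\cong C^*_0(\T^+_HM),\]
and the dual action becomes the zoom action $\alpha$. For the classical calculus this is due to Debord and Skandalis \cite{DS,DS2}.

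The proof in \cite{Cren} starts with the symbols. It determines the spectrum of the symbol algebra, following \cite{FF}, cuts it into pieces with Kirillov's theory and Pedersen's stratification, and checks the isomorphism on each piece. It then lifts the result to the tangent groupoid, using a Schwartz algebra, an ideal of that algebra defined by infinite order vanishing, and the theorem of Dave and Haller on complex powers \cite{DHheat}.

We prove the same theorem directly on the tangent groupoid. Consider the families of operators $\Lambda=(t^q\Delta)_{t>0}$ and $D=\Lambda^{1/q}$. A parametrix shows that $\varphi\mapsto\varphi(D)$ is a nondegenerate equivariant morphism from $C_0(\R^*_+)$ to $C^*_0(\T^+_HM)$. For general reasons this makes $C^*_0(\T^+_HM)$ a crossed product $A\rtimes\R$. Moreover $A$ is the closure of the set of averages
\[\int_0^\infty\alpha_\lambda(\Lambda g\Lambda)\dl=\Delta\left(\int_0^\infty t^{2q}g_t\,\frac{\dd t}{t}\right)\Delta,\]
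where $g$ is smooth and compactly supported on the tangent groupoid. By the fundamental theorem of calculus, the integrals in parentheses are exactly the operators of order $-2q$. The averages are therefore exactly the operators of order $0$, and $A=\Psi^*_H(M)$.

The ingredients taken from the literature are the basic properties of the tangent groupoid and of its calculus, the existence of parametrices for Rockland operators, and the amenability of $\R$. The fact that $\Ad(\Delta^{\ii s/q})$ acts continuously on $\Psi^*_H(M)$ comes out of the proof. Section \ref{S:symbols} applies the same argument to the symbols of any smooth family of graded groups over a compact base. The main theorem, in Section \ref{S:main}, uses that section only to name the map induced on the quotients. The decomposition of the symbol algebra into subquotients is a separate result of \cite{Cren}, which we neither use nor reprove.

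Several ideas below have earlier sources. Writing pseudodifferential operators as integrals along the zoom action, and using the family $D$, both go back to \cite{DS}. See \cite{AMY,Cren} for related integral formulas in the filtered case. Ewert \cite{Ewert} described $\Psi^*_H(M)$ as a generalized fixed point algebra by averaging Schwartz functions. With a stratification of the unitary dual she obtained a Morita equivalence with $C^*_0(\T^+_HM)\rtimes\R^*_+$, and Mohsen \cite{Mohsen26} has since proved an equivalence of this kind for a multi-parameter calculus. Section \ref{S:average} is a form of Landstad's duality theorem \cite{Landstad} (see also \cite[\S7.8]{Pedersen} and \cite{Kasprzak}), with a proof included for completeness. Proposition \ref{P:resolvent} is a variant of Vassout's argument that an elliptic operator on a groupoid is regular \cite{Vassout}.

\section{The tangent groupoid and its calculus}\label{S:calculus}

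Let $(M,H)$ be a compact filtered manifold without boundary, with a fixed smooth positive density. Let $T_HM$ be its bundle of osculating groups, with dilations $\delta_\lambda$. The tangent groupoid is
\[\T_HM=T_HM\times\{0\}\ \sqcup\ M\times M\times\R^*,\]
and $\T_H^+M$ is its part over $\R_+=[0,\infty)$. We fix an exponential chart $(x,\xi,t)$ as in \cite{vEY}. It covers $T_HM\times\{0\}\sqcup V\times\R^*$ for some neighborhood $V$ of the diagonal. In this chart the range map is $r(x,\xi,t)=(x,t)$ and the zoom action is $\alpha_\lambda(x,\xi,t)=(x,\delta_\lambda\xi,t/\lambda)$.

An $r$-fibered distribution $u$ is a smooth family $(u_{(x,t)})$ of compactly supported distributions on the fibers of $r$. It is determined by the operators $u_t$, $t\ne0$, that it defines on $C^\infty(M)$, and convolution corresponds to composition. The zoom action is given by $\alpha_\lambda(u)_t=u_{\lambda t}$ or, for $u$ supported in the chart, by
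\begin{equation}\label{E:zoom}
\langle\alpha_\lambda(u)_{(x,t)},\phi\rangle=\langle u_{(x,\lambda t)},\phi\circ\delta_\lambda\rangle.
\end{equation}

Let $\cC$ be the convolution $*$-algebra of compactly supported smooth densities along the $r$-fibers of $\T^+_HM$, and let $B=C^*(\T_H^+M)$ be its completion. The action $\alpha$ on $B$ is continuous. The algebra $B$ is a continuous field over $\R_+$, and $\ev_0\colon b\mapsto b_0$ is a surjection onto $C^*(T_HM)$ with kernel $C_0(\R^*_+,\K)$; see \cite{LR} and \cite[\S3]{Ewert}. Thus $\|b\|=\sup_{t>0}\|b_t\|$, and we regard $B$ as a subalgebra of the $C^*$-algebra $\cL$ of all bounded families $(b_t)_{t>0}$ of operators on $L^2(M)$. Integration over the osculating groups is a morphism $\varepsilon\colon C^*(T_HM)\to C(M)$, and we set
\[C^*_0(T_HM)=\ker\varepsilon,\qquad J=C^*_0(\T^+_HM)=\ker(\varepsilon\circ\ev_0).\]

\begin{definition}[van Erp, Yuncken]
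A properly supported $r$-fibered distribution $u$ on $\T_HM$ is quasi-homogeneous of order $m$ if $\lambda^{-m}\alpha_\lambda(u)-u$ is smooth for all $\lambda>0$. The space $\Psi^m_H(M)$ consists of the corresponding operators $u_1$.
\end{definition}

We use three facts from \cite{vEY}.
\begin{itemize}
\item Orders add under convolution. The product, on either side, of a quasi-homogeneous distribution and a properly supported smooth density is smooth.
\item The density $\lambda^{-m}\alpha_\lambda(u)-u$ depends smoothly on $\lambda$ \cite[Lemma 21]{vEY}.
\item If $P$ is a differential operator of filtered order $m$, then $(t^mP)_{t\neq0}$ extends to a homogeneous distribution of order $m$. Its value at $t=0$ is a family of invariant differential operators, homogeneous of degree $m$.
\end{itemize}

It is convenient to normalize these distributions at infinity. Let $\cP^m$ be the space of restrictions to $\T^+_HM$ of those $u$ of order $m$ for which $u_t=t^mP$ for some operator $P$ and all large $t$. We say that $u$ \emph{extends} $P$. The operators that occur are exactly those of $\Psi^m_H(M)$. Indeed, for any $u$ of order $m$, the difference $u_t-t^mu_1$ is smooth on $M\times M\times\R^*_+$ by the second fact, so it can be removed for $t\geq1$ with a cutoff in $t$. Since $M$ is compact, proper supports are compact over bounded intervals of $t$. Hence, for $u\in\cP^m$,
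\[u\,\cP^n\subset\cP^{m+n},\qquad u\,\cC+\cC u\subset\cC,\qquad \alpha_\lambda(u)-\lambda^mu\in\cC.\]

We fix a Rockland differential operator $\Delta$ of order $q>0$ which is positive, meaning that $\langle\Delta v,v\rangle>0$ for all smooth $v\neq0$. Operators with a kernel are covered in Remark \ref{R:kernel}.

\begin{theorem}[Dave, Haller {\cite[Theorem A]{DH}, \cite[Lemma 1]{DHheat}}]
A formally self-adjoint Rockland differential operator of order $q>0$ on $M$ has an inverse modulo smoothing operators in $\Psi^{-q}_H(M)$. It is essentially self-adjoint, with compact resolvent.
\end{theorem}

Consequently $\Delta$ has an orthonormal basis of smooth eigenfunctions and is bijective on $C^\infty(M)$. Its inverse differs from a parametrix by a smoothing operator, so $\Delta^{-1}\in\Psi_H^{-q}(M)$. We write
\[\Lambda_t=t^q\Delta,\qquad D_t=t\Delta^{1/q}.\]
Then $\Lambda\in\cP^q$ and $\alpha_\lambda(\Lambda)=\lambda^q\Lambda$.

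\section{Operators of negative order as integrals}\label{S:integrals}

In negative order, the integral formula of Debord and Skandalis is exact and needs no vanishing condition on the integrand.

\begin{lemma}\label{L:integral}
Let $m$ be a positive integer. The elements of $\cP^{-m}$ are exactly the integrals
\begin{equation}\label{E:w}
w=\int_0^1\lambda^m\alpha_\lambda(g)\dl,\qquad g\in\cC.
\end{equation}
In particular $\cP^{-m}\subset B$, and
\[\Psi^{-m}_H(M)=\left\{\int_0^\infty t^mg_t\,\frac{\dd t}{t}\ :\ g\in\cC\right\}.\]
\end{lemma}

\begin{proof}
Given $w\in\cP^{-m}$, let $g$ be the derivative of $\lambda^m\alpha_\lambda(w)$ at $\lambda=1$. It is smooth, is supported in the support of $w$, and vanishes for large $t$. So $g\in\cC$. By the group law,
\[w-\mu^m\alpha_\mu(w)=\int_\mu^1\lambda^m\alpha_\lambda(g)\dl.\]
For $v\in C^\infty(M)$, the function $(x,t)\mapsto(w_tv)(x)$ is the pairing of $w$ with the pullback of $v$ by the source map, so it is smooth up to $t=0$. Hence $\mu^mw_{\mu t}v\to0$ as $\mu\to0$, which gives \eqref{E:w}.

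Conversely, let $g\in\cC$, and extend it to $\T_HM$ with compact support. By a partition of unity, we may assume that $g$ vanishes near $t=0$ or is supported in the chart. In the first case \eqref{E:w} is smooth and vanishes near $t=0$. In the second, \eqref{E:zoom} shows that the fibered distribution $\alpha_\lambda(g)$ depends smoothly on $\lambda\in[0,1]$, including at $\lambda=0$, and is supported in a fixed proper set. In both cases $w$ is a properly supported $r$-fibered distribution. It satisfies
\[\mu^m\alpha_\mu(w)-w=\int_1^\mu\lambda^m\alpha_\lambda(g)\dl,\qquad t^mw_t=\int_0^t\tau^mg_\tau\,\frac{\dd\tau}{\tau}.\]
The first integral is smooth and the second is constant for large $t$. Thus $w$ belongs to $\cP^{-m}$ and extends $\int_0^\infty t^mg_t\,\dd t/t$. Finally, \eqref{E:w} converges in $B$ because each $\alpha_\lambda$ is isometric.
\end{proof}

We also need a parametrix on the whole tangent groupoid.

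\begin{lemma}\label{L:parametrix}
There is $Q\in\cP^{-2q}$ such that $R=1-\Lambda^2Q$ and $S=1-Q\Lambda^2$ belong to $\cC$.
\end{lemma}

\begin{proof}
Let $Q$ extend $\Delta^{-2}$. Then $R$ and $S$ extend $0$, so it suffices to show that any $u\in\cP^0$ which vanishes for large $t$ is smooth. Put $f=u-\alpha_2(u)\in\cC$. On $t>0$ we have the locally finite sum $u=\sum_{k\geq0}\alpha_{2^k}(f)$, so $u$ is smooth there.

Take a function in $C_c^\infty(V)$ equal to $1$ near the diagonal. Its pullback to $\T^+_HM$ is zoom invariant and equals $1$ near the fiber $t=0$. After multiplying by it, we may assume that $u$ and $f$ are compactly supported in the chart. Their Fourier transforms in $\xi$ are smooth, and by \eqref{E:zoom}
\[\hat u(x,\eta,t)=\sum_{k\geq0}\hat f(x,\delta_{2^k}\eta,2^kt),\qquad t>0.\]
Apply a fixed derivative in $(x,\eta,t)$, in a graded local trivialization. The $k$-th term becomes $O\big(2^{ck}(2^k|\eta|)^{-N}\big)$ for every $N$, with $c$ independent of $N$. So every derivative of $\hat u$ decreases rapidly in $\eta$, uniformly for $t>0$ and hence, by continuity, for $t\geq0$. Therefore $u$ is smooth.
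\end{proof}

\section{Functional calculus and the ideal \texorpdfstring{$J$}{J}}\label{S:functional}

For a bounded continuous function $\varphi$, let $\varphi(D)=(\varphi(D_t))_{t>0}\in\cL$.

\begin{proposition}\label{P:resolvent}
We have $\varphi(D)\in B$ for all $\varphi\in C_0(\R_+)$. The spaces $(1+\Lambda^2)\cC$ and $(1+\Lambda^2)\cC(1+\Lambda^2)$ are dense in $B$.
\end{proposition}

\begin{proof}
Let $Y=(1+\Lambda^2)^{-1}\in\cL$. By Lemma \ref{L:integral} we have $Q\in B$, so
\[X_1=(1+\Lambda^2)Q=1+Q-R\qquad\text{and}\qquad X_2=(1+\Lambda^2)S\]
belong to $B+\mathbb C1$. The relation $Q\Lambda^2+S=1$ gives
\[X_1(1-Y)+X_2Y=1,\]
as one checks for each $t$ on the dense subspace $(1+\Lambda_t^2)C^\infty(M)$. The row $(X_1,X_2)$ is thus right invertible over $\cL$. It follows that $T=X_1X_1^*+X_2X_2^*$ is invertible in $\cL$, and hence in the $C^*$-subalgebra $B+\mathbb C1$. Since $YX_1=Q$ and $YX_2=S$, we obtain
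\[Y=(QX_1^*+SX_2^*)\,T^{-1}\in B.\]
The function $(1+\tau^{2q})^{-1}$ generates $C_0(\R_+)$, so the first claim follows.

The space $(1+\Lambda^2)\cC$ contains $X_1\cC+X_2\cC$. Its closure therefore contains $X_1B+X_2B\supset TB=B$. Multiplying this dense subspace by its adjoint gives the last claim.
\end{proof}

From now on let $\rho(\tau)=\tau^q/(1+\tau^{2q})$. For $g\in\cC$ we have
\begin{equation}\label{E:rho}
\Lambda g=\rho(D)(1+\Lambda^2)g,\qquad \Lambda g\Lambda=\rho(D)\,(1+\Lambda^2)g(1+\Lambda^2)\,\rho(D).
\end{equation}

\begin{proposition}\label{P:ideal}
We have $J=\overline{\rho(D)B}=\overline{\rho(D)B\rho(D)}$.
\end{proposition}

\begin{proof}
We first record a property of the dilations. For $h,k$ smooth and compactly supported on $T_HM$,
\[\big(h*\delta_\mu(k)\big)(\gamma)=\int_\zeta h\big(\gamma\,\delta_\mu(\zeta)^{-1}\big)k(\zeta).\]
As $\mu\to0$ this tends to $h\,\varepsilon(k)$, uniformly and with supports in a fixed compact set, hence in norm. By density the same holds for all $h,k\in C^*(T_HM)$. So if $\varepsilon(k)=0$, then
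\begin{equation}\label{E:decay}
\|\delta_\lambda(h)\,k\|=\|h\,\delta_{1/\lambda}(k)\|\longrightarrow0\qquad(\lambda\to\infty).
\end{equation}

Let $I=\overline{\rho(D)B}$. By Proposition \ref{P:resolvent} and \eqref{E:rho}, $I=\overline{\Lambda\cC}$. The invariant differential operator $\Lambda_0$ has no constant term, so $\varepsilon(\Lambda_0g_0)=0$ for $g\in\cC$, and $I\subset J$. Also $\Lambda\cC$ contains every element of $\cC$ supported in $t>0$, because $\Delta$ is invertible. Hence $I\supset C_0(\R^*_+,\K)$.

For $g\in\cC$ we have $g-\alpha_\lambda(R)g=\lambda^{2q}\Lambda^2\alpha_\lambda(Q)g\in\Lambda\cC$. Thus $b-\alpha_\lambda(R)b\in I$ for every $b\in B$. If $b\in J$, then by \eqref{E:decay}
\[\operatorname{dist}(b,I)\leq\operatorname{dist}\big(\alpha_\lambda(R)b,\,C_0(\R^*_+,\K)\big)=\|\delta_\lambda(R_0)\,b_0\|\longrightarrow0.\]
So $I=J$. The second equality follows from $J=\overline{JJ^*}$.
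\end{proof}

\section{Averages and crossed products}\label{S:average}

This section uses only the following data: a $C^*$-algebra $B$ with a continuous action $\alpha$ of $\R^*_+$, a morphism $\varphi\mapsto\varphi(D)$ from $C_0(\R^*_+)$ to $B$ with $\alpha_\lambda(\varphi(D))=\varphi(\lambda D)$, and the subalgebra $J=\overline{\rho(D)B\rho(D)}$. We write $\|\cdot\|_2$ for the norm of $L^2(\R^*_+,\dd\tau/\tau)$. Note that $\rho>0$ on $\R^*_+$ and $\|\rho\|_2<\infty$.

The morphism $C_0(\R^*_+)\to J$ is nondegenerate. It therefore defines a strictly continuous group of unitaries $D^{\ii s}$ in the multiplier algebra $\cM(J)$, and $\alpha_\lambda(D^{\ii s})=\lambda^{\ii s}D^{\ii s}$.

\begin{proposition}[after Landstad]\label{P:Landstad}
For $c\in\rho(D)B\rho(D)$, the integral
\[E(c)=\int_0^\infty\alpha_\lambda(c)\dl\]
converges strictly in $\cM(J)$, and the map $b\mapsto E(\rho(D)b\rho(D))$ is bounded on $B$. The closure $A$ of its range is a $C^*$-algebra, on which $s\mapsto\Ad(D^{\ii s})$ acts continuously. The formula
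\[\Phi(k)=\int_\R k(s)D^{\ii s}\,\dd s,\qquad k\in L^1(\R,A),\]
defines an isomorphism $A\rtimes\R\to J$, which carries the dual action $k(s)\mapsto\lambda^{\ii s}k(s)$ to $\alpha_\lambda$.
\end{proposition}

\begin{proof}
\emph{Convergence.} For a vector $v$ in any representation of $B$, the spectral theorem gives $\int\|\varphi(\lambda D)v\|^2\,\dd\lambda/\lambda\leq\|\varphi\|_2^2\|v\|^2$. By the Cauchy--Schwarz inequality, for every compact interval $K\subset\R^*_+$,
\begin{equation}\label{E:CS}
\left\|\int_K\alpha_\lambda\big(\varphi(D)\,b\,\psi(D)\big)\dl\right\|\leq\|\varphi\|_2\,\|b\|\,\|\psi\|_2.
\end{equation}
Let $J_c$ be the set of elements $\varphi(D)b\psi(D)$ with $b\in B$ and $\varphi,\psi\in C_c(\R^*_+)$. Equivalently, $c\in J_c$ if $c=\chi(D)c\chi(D)$ for some $\chi\in C_c(\R^*_+)$. This is a dense $*$-subalgebra of $J$ contained in $\rho(D)B\rho(D)$.

For $c,c'\in J_c$, the products $\alpha_\lambda(c)c'$ and $c'\alpha_\lambda(c)$ vanish for $\lambda$ outside a compact set. Together with \eqref{E:CS}, this shows that $E(c)$ converges strictly and that $E(c)c'\in J_c$. Now approximate $\rho$ in $\|\cdot\|_2$ by compactly supported functions. Since \eqref{E:CS} is uniform in $K$, we get convergence on $\rho(D)B\rho(D)$, the stated boundedness, and $A=\overline{E(J_c)}$.

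\emph{The morphism.} Let $c,c'\in J_c$. The multiplier $E(c)$ is $\alpha$-invariant, and
\[E(c)E(c')=E\big(E(c)c'\big),\quad E(c)^*=E(c^*),\quad D^{\ii s}E(c)D^{-\ii s}=E(D^{\ii s}cD^{-\ii s}).\]
The last expression is norm continuous in $s$ by \eqref{E:CS}. So $A$ is a $C^*$-algebra with a continuous action of $\R$. It contains $1$, since $E(\varphi(D))$ is the scalar $\int\varphi\,\dd\tau/\tau$. The inclusion of $A$ and the group $D^{\ii s}$ form a covariant pair, whose integrated form is an equivariant morphism $\Phi\colon A\rtimes\R\to\cM(J)$. Its range is the closed span of the products $a\varphi(D)$ with $a\in A$ and $\varphi\in C_0(\R^*_+)$, and so lies in $J$.

\emph{Surjectivity.} Let $c\in J_c$. By \eqref{E:CS}, $k(s)=E(cD^{-\ii s})$ is a bounded continuous function from $\R$ to $A$. It satisfies
\[k(s)D^{\ii s}=\int_0^\infty\lambda^{-\ii s}\alpha_\lambda(c)\dl.\]
Given $h\in C_c^\infty(\R^*_+)$, write $h(\lambda)=\int\check h(s)\lambda^{-\ii s}\,\dd s$ with $\check h\in L^1(\R)$. Then
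\[\Phi(\check hk)=\int_0^\infty h(\lambda)\alpha_\lambda(c)\dl.\]
To justify the exchange of integrals, multiply by an element of $J_c$, which makes the range of $\lambda$ compact. As $h$ runs through an approximate identity, the right side tends to $c$. The range of $\Phi$ is closed, so it equals $J$.

\emph{Injectivity.} Represent $J$ faithfully and nondegenerately on a Hilbert space $\mathcal H$; then $A\subset\cM(J)$ also acts faithfully. Let $c\in J$ act on $L^2(\R^*_+,\mathcal H)$ as multiplication by $\lambda\mapsto\alpha_\lambda(c)$. After a Mellin transform, the composition of this representation with $\Phi$ comes from the covariant pair on $L^2(\R,\mathcal H)$ given by
\[(av)(y)=a\,v(y),\qquad (U_sv)(y)=D^{\ii s}v(y-s).\]
Conjugation by the unitary $v(y)\mapsto D^{-\ii y}v(y)$ turns $U_s$ into translation by $s$, and $a$ into multiplication by $D^{-\ii y}aD^{\ii y}$. This is the regular representation of $A\rtimes\R$. It is faithful because $\R$ is amenable \cite[\S7.7]{Pedersen}.
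\end{proof}

In the situation of Section \ref{S:functional}, Proposition \ref{P:resolvent} and \eqref{E:rho} now give
\begin{equation}\label{E:A}
A=\overline{\{E(\Lambda g\Lambda):g\in\cC\}}.
\end{equation}

\section{The isomorphism for families of graded groups}\label{S:symbols}

Let $\G$ be a smooth family of nontrivial graded groups over a compact manifold, possibly a point. Let $\Delta_0$ be a smooth family of invariant differential operators on its fibers which are homogeneous of degree $q>0$, non-negative and Rockland. In this section only, we set
\[\cC=C_c^\infty(\G),\quad B=C^*(\G),\quad J=C^*_0(\G)=\ker\varepsilon,\quad\alpha=\delta,\quad\Lambda=\Delta_0,\]
where the elements of $\cC$ are again densities. We let $\cP^m$ be the space of symbols of order $m$, that is, of compactly supported fibered distributions $u$ with $\alpha_\lambda(u)-\lambda^mu\in\cC$ for all $\lambda$. This difference is smooth in $\lambda$, by the proof of \cite[Lemma 21]{vEY}. Symbols of order $0$ are multipliers of $B$ \cite{Mohsen20}, and by definition $\Sigma(\G)=\overline{\cP^0}/B$.

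Let $\cL$ be the algebra of bounded families of operators on the spaces $L^2(\G_x)$. It contains $B$ by amenability. These spaces have no nonzero invariant vector, so $J$ acts on them nondegenerately, and $\cM(B)\subset\cM(J)\subset\cL$ isometrically. The operators $\Lambda$ and $\Lambda^2$ are essentially self-adjoint on $C_c^\infty(\G_x)$ \cite[Proposition 4.1.15]{FR}, and we put $D=\Lambda^{1/q}$. The earlier results carry over as follows.
\begin{itemize}
\item The description \eqref{E:w} of $\cP^{-m}$ has the same proof. The chart is global, and $\mu^m\alpha_\mu(w)\to0$ by \eqref{E:zoom} with $t$ deleted.
\item The statement of Lemma \ref{L:parametrix} is the parametrix theorem for Rockland symbols \cite{CGGP}, \cite[\S3]{DH}.\footnote{The families in \cite{DH} are osculating groupoids, which is enough. Filter the total space of $\G$ by its vertical invariant subbundles, and give the remaining directions a degree $kq$ larger than the depth. Along the unit section the osculating groups are $\G_x\times\R^d$, where $d$ is the dimension of the base. On these, $\Delta_0^{2k}$ plus a positive Euclidean Laplacian is Rockland, and integrating its parametrix over $\R^d$ gives one for $\Delta_0^{2k}$.}
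\item In the proof of Proposition \ref{P:resolvent}, read $C_c^\infty(\G_x)$ for $C^\infty(M)$.
\item In the proof of Proposition \ref{P:ideal}, read the identity map for $\ev_0$ and the zero ideal for $C_0(\R^*_+,\K)$.
\end{itemize}
Proposition \ref{P:Landstad} and \eqref{E:A} therefore apply, and it remains to identify $A$.

\begin{theorem}\label{T:symbols}
For $u\in\cP^0$, the strict limit $\theta(u)=\lim_{\mu\to\infty}\alpha_\mu(u)$ exists in $\cM(J)$, and $\theta$ induces an isomorphism $\Sigma(\G)\to A$. Consequently $\Ad(\Delta_0^{\ii s/q})$ acts continuously on $\Sigma(\G)$, and
\[\Phi_0\colon\Sigma(\G)\rtimes\R\to C^*_0(\G),\qquad\Phi_0(k)=\int_\R\theta(k(s))\,\Delta_0^{\ii s/q}\,\dd s,\]
is an $\R^*_+$-equivariant isomorphism.
\end{theorem}

\begin{proof}
By \eqref{E:decay}, the limit exists and is zero on $B$. Modulo $\cC$, any $u\in\cP^0$ equals $\Lambda w\Lambda$ with $w=\Lambda QuQ\Lambda\in\cP^{-2q}$. By \eqref{E:w} it is thus enough to consider
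\[u=\Lambda w\Lambda=\int_0^1\alpha_\lambda(\Lambda g\Lambda)\dl,\qquad g\in\cC.\]
The integral converges strictly by the proof of Proposition \ref{P:Landstad}, and the equality can be tested on $C_c^\infty(\G_x)$. Then $\alpha_\mu(u)$ is the same integral over $(0,\mu]$, so
\begin{equation}\label{E:theta}
\theta(\Lambda w\Lambda)=E(\Lambda g\Lambda).
\end{equation}
As a pointwise strict limit of isometric $*$-morphisms, $\theta$ is a contractive $*$-morphism. It induces a morphism $\Sigma(\G)\to A$, which is onto by \eqref{E:A}.

Choose $\chi_n\in C_c(\R_+)$ with $0\leq\chi_n\leq1$ and $\chi_n=1$ on $[0,n]$. Since $\rho(\tau)\leq\tau^{-q}$, we have $\|\rho(\lambda D)(1-\chi_n(D))\|\leq(\lambda n)^{-q}$. For $u$ as above, \eqref{E:rho} gives
\[(\theta(u)-u)(1-\chi_n(D))=\int_1^\infty\alpha_\lambda(\Lambda g\Lambda)(1-\chi_n(D))\dl=O(n^{-q}).\]
As $u\chi_n(D)\in B$, it follows that
\[\|u\|_{\Sigma(\G)}\leq\|u(1-\chi_n(D))\|\leq\|\theta(u)\|+O(n^{-q}).\]
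Hence $\Sigma(\G)\to A$ is isometric.
\end{proof}

\begin{remark}
The Fourier transform of $\alpha_\mu(u)$ is $\hat u\circ\delta_\mu$. Off the zero section it converges boundedly to the homogeneous part of $\hat u$. So $\theta(u)$ is convolution by the homogeneous representative of $u$, and $\Phi_0$ is the morphism of \cite[\S5]{Cren}.
\end{remark}

\section{The isomorphism for the tangent groupoid}\label{S:main}

We return to the notation of Section \ref{S:calculus}. The principal symbol $\sigma(P)\in\Sigma(T_HM)$ of $P\in\Psi^0_H(M)$ is the class of $u_0$, for any $u\in\cP^0$ extending $P$. The Rockland symbol $\Delta_0=\Lambda_0$ is non-negative, since $g^*\Lambda g\geq0$ in $B$ for all $g\in\cC$.

\begin{theorem}\label{T:main}
Let $(M,H)$ be a compact filtered manifold and $\Delta$ a positive Rockland differential operator of order $q>0$. Then $s\mapsto\Ad(\Delta^{\ii s/q})$ is a continuous action on $\Psi^*_H(M)$, and
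\[\Phi(k)_t=\int_\R k(s)\,\Delta^{\ii s/q}\,t^{\ii s}\,\dd s,\qquad t>0,\]
defines an isomorphism $\Phi\colon\Psi^*_H(M)\rtimes\R\to C^*_0(\T^+_HM)$. It carries the dual action to the zoom action, and the following diagram commutes:
\[\xymatrix@C=1.5em{
0\ar[r]&C_0(\R^*_+,\K)\ar@{=}[d]\ar[r]&\Psi^*_H(M)\rtimes\R\ar[d]^{\Phi}\ar[r]&\Sigma(T_HM)\rtimes\R\ar[d]^{\Phi_0}\ar[r]&0\\
0\ar[r]&C_0(\R^*_+,\K)\ar[r]&C^*_0(\T^+_HM)\ar[r]^{\ev_0}&C^*_0(T_HM)\ar[r]&0.}\]
Here $\Phi_0$ is the isomorphism of Theorem \ref{T:symbols}.
\end{theorem}

\begin{proof}
By Propositions \ref{P:resolvent}, \ref{P:ideal} and \ref{P:Landstad}, we have an equivariant isomorphism $\Phi\colon A\rtimes\R\to J$. The representations $b\mapsto b_t$ of $J$ are nondegenerate and jointly faithful. So $\cM(J)\subset\cL$ isometrically, and $(D^{\ii s})_t=t^{\ii s}\Delta^{\ii s/q}$. For $g\in\cC$ and $t>0$, pairing with smooth functions on both sides gives
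\[E(\Lambda g\Lambda)_t=\int_0^\infty(\lambda t)^{2q}\Delta g_{\lambda t}\Delta\dl=\Delta\left(\int_0^\infty\tau^{2q}g_\tau\,\frac{\dd\tau}{\tau}\right)\Delta.\]
This operator does not depend on $t$. By Lemma \ref{L:integral}, as $g$ varies it runs through
\[\Delta\,\Psi_H^{-2q}(M)\,\Delta=\Psi^0_H(M).\]
By \eqref{E:A}, $A$ is therefore $\Psi^*_H(M)$, embedded as constant families, and $\Ad(D^{\ii s})$ acts on it as $\Ad(\Delta^{\ii s/q})$. This proves everything except the commutativity of the diagram.

On $\K$ the action is inner. The usual identification of $\K\rtimes\R$ with $C_0(\R^*_+,\K)$ sends $k$ to the Mellin transform of $s\mapsto k(s)\Delta^{\ii s/q}$, which is $\Phi(k)$. So the left square commutes.

The map $\ev_0\colon J\to C^*_0(T_HM)$ is onto and equivariant, so it extends to multipliers and commutes with $E$. Evaluating $Y(1+\Lambda^2)g=g$ at $t=0$ gives $\ev_0(Y)=(1+\Delta_0^2)^{-1}$, and hence $\ev_0(D^{\ii s})=\Delta_0^{\ii s/q}$. Let $P=E(\Lambda g\Lambda)$, and define $w$ by \eqref{E:w} with $m=2q$. Then $\Lambda w\Lambda$ extends $P$, and by \eqref{E:theta}
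\[\ev_0(P)=E(\Delta_0g_0\Delta_0)=\theta(\Delta_0w_0\Delta_0)=\theta(\sigma(P)).\]
Thus $\sigma$ is $\R$-equivariant and the right square commutes.
\end{proof}

\begin{remark}\label{R:kernel}
Suppose that $\Delta$ is only non-negative, and let $\Delta^{\ii s/q}$ be the identity on its kernel. Then $v_s=\Delta^{\ii s/q}(1+\Delta)^{-\ii s/q}$ is a norm continuous unitary group in $1+\K$. The map $k(s)\mapsto k(s)v_s$ identifies the crossed product for $\Delta$ with the one for $1+\Delta$, and matches the two formulas for $\Phi$. So the theorem holds in this case too.
\end{remark}

The Morita equivalence of \cite{Ewert} follows, as in \cite{Cren}.

\begin{corollary}
There is an isomorphism
\[C^*_0(\T^+_HM)\rtimes_\alpha\R^*_+\cong\Psi^*_H(M)\otimes\K(L^2(\R))\]
compatible with the two exact sequences.
\end{corollary}

\begin{proof}
Apply Takai duality \cite[\S7.9]{Pedersen} to the diagram of Theorem \ref{T:main}.
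\end{proof}

\end{document}
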